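# A short proof that the speed of biased random walk among weakly disordered conductances is increasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Gantert and Nagel proved that the speed of biased random walk among i.i.d. conductances on $\mathbb Z^d$ is strictly increasing in the bias when the conductances are close enough to a constant. We give a short proof based on one energy estimate, in a norm for which translation along the bias contracts mean-zero functions. The proof treats all biases at once and uses no regeneration times, couplings or central limit theorems. It also gives an explicit disorder threshold that does not depend on the dimension.

## 1. Introduction

Let $d\ge2$. Give the edges of $\mathbb Z^d$ i.i.d. conductances $\omega(x,y)\in[1-\delta,1+\delta]$, where $\delta<1$. The walk $(X_n)$ with bias $\lambda\ge0$ starts at $0$. It jumps from $x$ to a neighbour $x+z$ with probability proportional to $\omega(x,x+z)e^{\lambda z\cdot e_1}$. Its speed is the deterministic almost sure limit
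$$v(\lambda)=\lim_{n\to\infty}\frac{X_n\cdot e_1}{n}.$$
Shen [13] proved that this limit exists for $\lambda>0$, and it is classical that $v(0)=0$ (see [4]). For constant conductances the speed is
$$\bar v(\lambda)=\frac{e^\lambda-e^{-\lambda}}{e^\lambda+e^{-\lambda}+2d-2}.$$

### Previous results

The main theorem of Berger, Gantert and Nagel [3, Theorem 1.1] states that $v$ is strictly increasing on $[0,\infty)$ if $\delta$ is at most some unspecified $\delta_0>0$. Their proof, the only one I know of, has four parts.

1. Large biases are treated by a coupling with super-regeneration times, following Ben Arous, Fribergh and Sidoravicius [2].
2. The derivative $v'$ is expressed as a covariance. This uses the regeneration times and uniform moment bounds of Gantert, Guo and Nagel [10], a functional central limit theorem, and a change of measure.
3. The covariance is estimated by a coupling with the homogeneous walk.
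4. That estimate degenerates as $\lambda\to0$, so small biases need a separate argument with forward and backward martingales.

Recent work on related models [6, 7] also relies on regeneration. In dimension one, Faggionato and Salvi [9] study monotonicity and analyticity of the speed. The paper [3] also shows that monotonicity can fail at strong disorder. We do not reprove that result or the covariance formula.

### What is new

**Theorem.** *Let $d\ge2$ and $\delta\le1/300$. Then $v$ is strictly increasing on $[0,\infty)$. Moreover, $v$ is real analytic on $(0,\infty)$, and*
$$\left|\frac{v'(\lambda)}{\bar v'(\lambda)}-1\right|\le(210\,\delta)^2<\frac12\qquad\text{for all }\lambda>0 .$$

The first assertion is the theorem of [3], with an explicit threshold valid in every dimension. The threshold, the analyticity and the uniform derivative bound appear to be new. The constants are not optimized.

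The main contribution is the proof. It uses only elementary Hilbert space theory and the existence of the limit defining $v$. Section 6 shows that the argument also proves this existence for $\lambda>0$.

We compute $v$ from a corrector equation for the environment seen from the walker, and then differentiate the equation. The obstacle is that the generator has no spectral gap on $L^2$, where translations are unitary. We therefore change the norm, discounting dependence on edges ahead of the walker and penalizing dependence on edges behind it. The drift then produces a gap, while multiplication by a conductance at the origin remains a small perturbation of the identity.

The corrector method is classical [4], and the orthogonal decomposition used below is Hoeffding's [11]. Changing the norm to make an invertible map contract is a known idea in dynamics; see Misra, Prigogine and Courbage [12] and the anisotropic spaces of Blank, Keller and Liverani [5]. Spectral gaps have been used for walks in dynamic environments [1, 8], where they come from mixing in time.

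### Notation

Write $E$ for expectation over $\omega$, and $\mathbb E$ for expectation over both $\omega$ and the walk. Dividing the conductances by their mean does not change the walk. So we assume
$$E\,\omega(x,y)=1,\qquad|\omega(x,y)-1|\le\varepsilon:=\frac{2\delta}{1-\delta}<\frac1{140}.$$
For $\lambda>0$, with $z$ ranging over the $2d$ unit vectors, put
$$q=e^{-\lambda},\qquad s=1-q,\qquad r_z=q^{1-z\cdot e_1},\qquad R=\sum_zr_z=s^2+2dq .$$
The jump probabilities are proportional to $r_z\,\omega(x,x+z)$, and $\bar v=(1-q^2)/R$.

A *local function* is a bounded measurable real function of finitely many conductances, taken up to almost sure equality. Let $(\tau_x\omega)(y,y')=\omega(x+y,x+y')$, and set
$$T_if=f\circ\tau_{e_i},\qquad T=T_1,\qquad\nabla_i=T_i-1,\qquad B=1-q^2T^{-1},\qquad a_i=\omega(0,e_i).$$
The generator of the environment seen from the walker is
$$Lf=\sum_zr_z\,\omega(0,z)\,(f\circ\tau_z-f).$$
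Since $\omega(0,-e_i)=T_i^{-1}a_i$, it can be written as
$$Lf=B(a_1\nabla_1f)+qL_\perp f,\qquad L_\perp f=\sum_{i\ge2}(1-T_i^{-1})(a_i\nabla_if).\tag{1}$$
The drift and the normalized total jump rate are
$$b=\sum_zr_z\,\omega(0,z)\,z\cdot e_1=Ba_1,\qquad m=\sum_z\frac{r_z}R\,\omega(0,z).$$
Finally, write $f^\circ=f-Ef$.

## 2. A norm in which translation contracts

**Lemma 1.** *For each $s\in(0,1)$ there is an inner product on local functions with the following properties.*

* *(a) $\langle f,1\rangle=Ef$. Hence $\|f\|^2=(Ef)^2+\|f^\circ\|^2$.*
* *(b) $\|(a_i-1)f\|\le\varepsilon\|f\|$ for $1\le i\le d$.*
* *(c) $T_2,\dots,T_d$ are isometries.*
* *(d) $\|T^{-1}f\|\le2\|f\|$, and*
$$\tfrac s2\|f^\circ\|^2\le\|f\|^2-\|Tf\|^2\le s\|f^\circ\|^2 .$$

*Proof.* For $n\in\mathbb Z$, let *slice $n$* consist of the edges $\{x,x+e_i\}$ with $x\cdot e_1=n$ and $1\le i\le d$. Let $E_n$ integrate out the conductances in slice $n$. By independence, the $E_n$ are commuting orthogonal projections in $L^2$. So a local function is a finite $L^2$-orthogonal sum
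$$f=\sum_Sf_S,\qquad f_S=\prod_{n\in S}(1-E_n)\prod_{n\notin S}E_n\,f,$$
indexed by finite sets $S\subset\mathbb Z$, with $f_\emptyset=Ef$. Put $\gamma=1-s/2$ and define
$$\langle f,g\rangle=\sum_S\gamma^{h(S)}E[f_Sg_S],\qquad h(S)=\max(S\cup\{0\})+\min(S\cup\{0\}).$$

Property (a) holds because $h(\emptyset)=0$. Property (c) holds because $T_2,\dots,T_d$ preserve expectations and commute with every $E_n$.

For (b), let $0\notin S$ and put
$$f^S=f_S+f_{S\cup\{0\}}=\prod_{n\in S}(1-E_n)\prod_{n\notin S\cup\{0\}}E_n\,f .$$
Since $h(S\cup\{0\})=h(S)$, we have $\|f\|^2=\sum_{S\not\ni0}\gamma^{h(S)}E[(f^S)^2]$. Since $a_i$ depends only on slice $0$, we have $((a_i-1)f)^S=(a_i-1)f^S$. This gives (b).

For (d), note that $(Tf)_{S+1}=T(f_S)$, so $\|Tf\|^2=\sum_S\gamma^{h(S+1)}E[f_S^2]$. For nonempty $S$,
$$h(S+1)-h(S)=\mathbf 1_{\{\max S\ge0\}}+\mathbf 1_{\{\min S<0\}}\in\{1,2\}.$$
Now (d) follows from $1-\gamma=s/2$, $\ 1-\gamma^2\le s$ and $\gamma^2\ge1/4$. ∎

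Let $H_s$ be the completion of the local functions in this norm. The functional $E$, the shifts $T_i^{\pm1}$ and multiplication by $a_i$ extend continuously to $H_s$, and so does $L$ by (1). Properties (a)–(d) and the identity $E[T_if]=Ef$ persist. Elements of $H_s$ need not be functions, and we never evaluate them at a point.

By (b)–(d), for every unit vector $z$,
$$\|\omega(0,z)-1\|\le2\varepsilon,\qquad\text{and hence}\qquad\|m-1\|\le2\varepsilon.\tag{2}$$

## 3. The energy estimate

In this section we work in $H_s$ with $s=1-q$. Define
$$\|\nabla_\perp f\|^2=\sum_{i\ge2}\|\nabla_if\|^2,\qquad[f]^2=s^2\|f\|^2+\|\nabla_1f\|^2+q\|\nabla_\perp f\|^2 .$$

We need two summation by parts formulas. First, (c) gives
$$\langle L_\perp g,f\rangle=-\sum_{i\ge2}\langle a_i\nabla_ig,\nabla_if\rangle.\tag{3}$$
Second, let $D(f,g)=\langle f,g\rangle-\langle Tf,Tg\rangle$ and $D(f)=D(f,f)$. By (d), this form is positive semidefinite and $|D(f,g)|\le s\|f\|\|g\|$. From $\langle T^{-1}g,f\rangle=\langle g,Tf\rangle+D(T^{-1}g,f)$ we get
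$$\langle Bg,f\rangle=(1-q^2)\langle g,f\rangle-q^2\langle g,\nabla_1f\rangle-q^2D(T^{-1}g,f).$$
Since $1-q^2\le2s$ and $\|T^{-1}\|\le2$, it follows that
$$|\langle Bg,f\rangle|\le5\|g\|\,[f].\tag{4}$$

The operator $L$ annihilates constants, so we add a term of rank one and define
$$Af=s^2(Ef)\,m-Lf .$$

**Lemma 2.** *For every $f\in H_s$ we have $\langle Af,f\rangle\ge\frac15[f]^2$.*

*Proof.* Replace the coefficients $a_i$ and $m$ by $1$. This gives $\bar Af=s^2Ef-\bar Lf$, where
$$\bar L=(T-1)+q^2(T^{-1}-1)+q\sum_{i\ge2}(T_i+T_i^{-1}-2).$$
For any operator $U$,
$$2\langle f-Uf,f\rangle=\|Uf-f\|^2+\|f\|^2-\|Uf\|^2 .$$
Apply this to each shift, and write $g=T^{-1}f-f$. We obtain
$$-2\langle\bar Lf,f\rangle=\|\nabla_1f\|^2+2q\|\nabla_\perp f\|^2+D(f)+q^2\|g\|^2-q^2D(f+g).$$
Since $q+s=1$, convexity of the quadratic form $D$ gives
$$D(f+g)\le\frac{D(f)}q+\frac{D(g)}s\le\frac{D(f)}q+\|g\|^2 .$$
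Therefore
$$-2\langle\bar Lf,f\rangle\ge\|\nabla_1f\|^2+2q\|\nabla_\perp f\|^2+sD(f).$$
By (d), $sD(f)\ge\frac12s^2\|f^\circ\|^2$. Together with (a), this shows $\langle\bar Af,f\rangle\ge\frac14[f]^2$.

It remains to restore the coefficients. By (1)–(4) and (b),
$$|\langle(A-\bar A)f,f\rangle|\le2\varepsilon s^2\|f\|^2+\varepsilon q\|\nabla_\perp f\|^2+5\varepsilon\|\nabla_1f\|\,[f]\le7\varepsilon[f]^2 .$$
Since $7\varepsilon\le\frac1{20}$, the lemma follows. ∎

## 4. The corrector equation determines the speed

In the next lemma the parameter of the space need not equal $1-q$. This will let us vary $q$ in a fixed space.

**Lemma 3.** *Let $q,t\in(0,1)$. Suppose there is $\kappa>0$ such that $\langle Lf,f\rangle\le-\kappa\|f\|^2$ for all $f\in H_t$ with $Ef=0$. If $w\in H_t$ and $c\in\mathbb R$ satisfy*
$$Lw+b=cRm,\tag{5}$$
*then $v=c$.*

*Proof.* Choose $\alpha\in(0,\frac1{4d}]$ so small that $\rho:=(1-2\alpha\kappa+\alpha^2\|L\|^2)^{1/2}<1$, and put $Q=1+\alpha L$. Expanding the square shows that $\|Qf\|\le\rho\|f\|$ when $Ef=0$. Since $Q1=1$, it follows that $\|(Qf)^\circ\|\le\rho\|f^\circ\|$ for all $f$. Since $L1=0$, we conclude that
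$$\|Q^kLf\|=\|L(Q^kf)^\circ\|\le\rho^k\|L\|\,\|f\|.\tag{6}$$

Let $(Y_n)$ be the lazy walk from $0$ that jumps from $x$ to $x+z$ with probability $\alpha r_z\omega(x,x+z)$ and otherwise stays put. Let $N_n$ count its jumps up to time $n$. Its jump chain is our walk, so $Y_n=X_{N_n}$. The process $\tau_{Y_n}\omega$ has transition operator $Q$.

Put $Z_n=Y_n\cdot e_1-cN_n$. Given $\omega$ and the past, the increment $Z_{k+1}-Z_k$ has mean $\alpha\phi(\tau_{Y_k}\omega)$, where $\phi$ is the local function $b-cRm$. By (5), $\phi=-Lw$ in $H_t$. Hence (6) and (a) give
$$\mathbb E[Y_n\cdot e_1-cN_n]=\alpha\sum_{k<n}E[Q^k\phi]=O(1).$$
On the other hand, the definition of $v$ and bounded convergence give
$$\mathbb E\,|Y_n\cdot e_1-vN_n|\le\mathbb E\max_{k\le n}|X_k\cdot e_1-vk|=o(n).$$
Thus $(v-c)\,\mathbb EN_n=o(n)$. Since $\mathbb EN_n\ge\alpha(1-\varepsilon)n$, we get $v=c$. ∎

## 5. Proof of the theorem

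**Step 1: a formula for the speed.** Fix $q_0\in(0,1)$, and keep the space $H=H_{1-q_0}$ fixed while $q$ varies. Put
$$F=b-(1-q^2)m=B(a_1-1)-(1-q^2)(m-1).$$
The vector $F\in H$ and the bounded operator $A$ on $H$ are rational functions of $q$, with no poles in $(0,1)$.

By Lemma 2 at $q_0$ and continuity in operator norm, there is $\kappa>0$ such that $\langle Af,f\rangle\ge\kappa\|f\|^2$ for all $f\in H$ and all $q$ near $q_0$. For these $q$, the Lax–Milgram lemma shows that $A$ is invertible. So
$$w=A^{-1}F$$
is a real analytic function of $q$ with values in $H$.

The equation $Aw=F$ is (5) with $cR=1-q^2+s^2Ew$. Also $A=-L$ on elements of mean zero. Lemma 3 therefore gives $Lw+b=vRm$. Applying $E$ and using (1), we find
$$vR=(1-q^2)\big(1+E[a_1\nabla_1w]\big).$$
Since $E[\nabla_1w]=0$, this reads
$$v=\bar v\,(1+\eta),\qquad\eta=E[(a_1-1)\nabla_1w].\tag{7}$$
In particular, $v$ is real analytic near $q_0$.

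From now on a dot denotes $d/dq$, and everything is evaluated at $q=q_0$, where Section 3 applies. By (a) and (b),
$$|\eta|\le\varepsilon[w],\qquad|\dot\eta|\le\varepsilon[\dot w].\tag{8}$$

**Step 2: the bound on $w$.** By Lemma 2, (4) and (2),
$$\tfrac15[w]^2\le\langle F,w\rangle\le5\varepsilon[w]+4\varepsilon s\|w\|\le9\varepsilon[w].$$
Hence
$$[w]\le45\,\varepsilon.\tag{9}$$

**Step 3: the bound on $\dot w$.** We treat the differentiated equation $A\dot w=\dot F-\dot Aw$ in the same way. To track the dimension, put $K=2d/R\ge1$. Then
$$\|\dot B\|\le4,\qquad\|\dot m\|\le4K\varepsilon,\qquad\|\nabla_\perp f\|^2\le2K[f]^2.\tag{10}$$
The first bound holds because $\dot B=-2qT^{-1}$. The second follows from (2), applied to $m-1=\sum_z(r_z/R)(\omega(0,z)-1)$, because $\sum_z|\frac d{dq}(r_z/R)|\le2\dot R/R\le2K$. The third follows from
$$(s^2+2dq)\|\nabla_\perp f\|^2\le4ds^2\|f\|^2+2dq\|\nabla_\perp f\|^2\le4d[f]^2 .$$

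Differentiating the definitions gives
$$\dot F=\dot B(a_1-1)+2q(m-1)-(1-q^2)\dot m,$$
$$\dot Aw=(s^2\dot m-2sm)\,Ew-\dot B(a_1\nabla_1w)-L_\perp w .$$
By (2) and (10), $\|\dot F\|\le12K\varepsilon$, and the first two terms of $\dot Aw$ have norms at most $3K[w]$ and $5K[w]$. By (3) and (10), the third satisfies $|\langle L_\perp w,f\rangle|\le3K[w][f]$. Using Lemma 2, $\|\dot w\|\le[\dot w]/s$ and $s\le1$, we obtain
$$\tfrac15[\dot w]^2\le\langle\dot F-\dot Aw,\dot w\rangle\le\frac Ks\big(12\varepsilon+11[w]\big)[\dot w].$$
With (9), this gives
$$[\dot w]\le2535\,\varepsilon K/s.\tag{11}$$

**Step 4: conclusion.** For the homogeneous walk,
$$0<\bar v\le\frac{2s}R,\qquad-\dot{\bar v}=\frac{4q+2(d-1)(1+q^2)}{R^2}\ge\frac d{R^2}=\frac K{2R}.$$
Hence $\bar v/|\dot{\bar v}|\le4s/K$, which cancels the factor $K/s$ in (11). By the chain rule, (7), (8), (9) and (11),
$$\left|\frac{v'(\lambda)}{\bar v'(\lambda)}-1\right|=\left|\eta+\frac{\bar v}{\dot{\bar v}}\,\dot\eta\right|\le(45+4\cdot2535)\,\varepsilon^2\le(101\,\varepsilon)^2\le(210\,\delta)^2<\frac12 .$$

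Since $q_0$ was arbitrary and $\bar v'>0$, we have $v'>0$ on $(0,\infty)$. Finally, $|\eta|\le45\varepsilon^2<1$, so (7) gives $v(\lambda)>0=v(0)$ for every $\lambda>0$. Thus $v$ is strictly increasing on $[0,\infty)$. ∎

## 6. Complement: existence of the speed

This section is not needed for the theorem. It shows that the hypotheses of Lemma 3 already imply $X_n\cdot e_1/n\to c$ almost surely. So the proof does not depend on regeneration times even through [13].

Use the notation from the proof of Lemma 3. Since $Q^{j+1}-Q^j=\alpha Q^jL$, estimate (6) gives $\sup_j\|Q^j\|<\infty$. Multiplication by $\omega(0,-e_i)$ is the bounded operator $f\mapsto T_i^{-1}(a_iT_if)$, so multiplication by $\phi$ is bounded on $H_t$. By the Markov property and (6),
$$\mathbb E\big[\phi(\tau_{Y_j}\omega)\,\phi(\tau_{Y_{j+k}}\omega)\big]=E\big[Q^j(\phi\,Q^k\phi)\big]=O(\rho^k),$$
uniformly in $j$.

The process $Z_n-\alpha\sum_{k<n}\phi(\tau_{Y_k}\omega)$ is a martingale with bounded increments. Therefore $\mathbb EZ_n^2=O(n)$. Chebyshev's inequality and the Borel–Cantelli lemma give $Z_n/n\to0$ almost surely along the squares. Since $Z$ has bounded increments, the convergence holds along all integers.

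At each step the lazy walk jumps with probability at least $\alpha(1-\varepsilon)$, so $\liminf N_n/n>0$ almost surely. Hence $X_{N_n}\cdot e_1/N_n\to c$. As $N_n$ takes every nonnegative integer value, $X_n\cdot e_1/n\to c$ almost surely.
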